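\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\sm}{\mathsf m}
\newcommand{\sD}{\mathsf D}
\newcommand{\fin}{\mathrm{end}}
\newcommand{\ga}{\alpha}
\newcommand{\gep}{\varepsilon}
\newcommand{\gl}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Entropy-controlled LPP up to the exponent $7/2$]{Entropy-controlled Last-Passage Percolation:\\ renormalization up to the tail exponent $7/2$}
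\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger and Torri introduced Entropy-controlled Last-Passage Percolation (E-LPP) and used it to show that the energy--entropy variational problem with Poissonian weights of tail exponent $\ga$ is finite for $\ga\in(1/2,2)$. We extend their E-LPP estimate to paths that move in a weighted background, and use it to treat all $\ga\in(1/2,7/2)$. For $\ga\ge2$ the problem diverges as the small weights are added. After a deterministic counterterm is subtracted, it has almost sure subsequential limits, whose upper tail we compute exactly. The threshold $7/2$ is optimal: above it the point-to-point problem is not relatively compact in $L^2$, whatever the counterterm. We also prove that for $\ga\in(2,7/2)$ the model has the predicted Flory exponents $\chi=3/(2\ga-1)$ and $\xi=(\ga+1)/(2\ga-1)$, with no logarithmic loss.
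\end{abstract}

\maketitle

\section{Introduction: E-LPP beyond the exponent 2}

Hammersley's problem \cite{Ha72} asks how many of $m$ uniform points in a square can be collected by an up/right path. Berger and Torri \cite{BT} replaced this local constraint by a bound on the entropy $\ent(\gamma)=\frac12\int\gamma'(t)^2\dd t$ of the path. They proved a tail estimate for the resulting \emph{Entropy-controlled Last-Passage Percolation} (E-LPP), and obtained a matching lower bound on its order in \cite{BT3}. Their main application is to the variational problem
\begin{equation}\label{eq:BT}
\cT_\beta=\sup_{\gamma:[0,1]\to\bbR,\ \gamma(0)=0}\big\{\beta\pi(\gamma)-\ent(\gamma)\big\},
\end{equation}
where $\pi(\gamma)$ is the weight that $\gamma$ collects from a Poisson process of intensity $\frac\ga2w^{-\ga-1}\dd w\,\dd t\,\dd x$. They show that $\cT_\beta$ is finite for $\ga\in(1/2,2)$, with moments of every order below $\ga-1/2$, and infinite for $\ga\le1/2$ \cite[Theorem 2.4]{BT}. Together with \cite{BT2}, this settled a conjecture of Dey and Zygouras \cite{DZ} on directed polymers. Earlier scaling limits for $\ga<2$ are in \cite{HM,AL}.

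For $\ga\ge2$ the small weights make \eqref{eq:BT} infinite. The large weights are nevertheless predicted to govern the fluctuations up to $\ga=5$ \cite{Zh,BBP,GLBR}. A path that wanders a distance $t^\xi$ in time $t$ pays $t^{2\xi-1}$ in entropy and finds a weight of order $t^{(1+\xi)/\ga}$. Equating both with $t^\chi$ gives the \emph{Flory exponents}
\begin{equation}\label{eq:flory}
\chi=\frac3{2\ga-1},\qquad \xi=\frac{\ga+1}{2\ga-1}.
\end{equation}
Ganguly, Ginsburg and Nam \cite{GGN} describe the range $2<\ga<5$ as open for every LPP model. They prove a logarithmic correction and a concentration estimate on the lattice at $\ga=2$. Recently Baslingker, Spivak and Vir\'ag \cite{BSV} determined the time constant up to universal factors for any weight distribution, both on the lattice and for the E-LPP. Their result concerns the leading order, which is the term we need to subtract. For curves in self-similar Gaussian environments, exponents are obtained in \cite{DEP}, and the question of renormalization is raised in \cite{OP}.

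In this article we go past $\ga=2$. We renormalize \eqref{eq:BT} and prove \eqref{eq:flory} for $\ga<7/2$, and we show that the renormalization fails for $\ga>7/2$. To our knowledge this is the first proof of the Flory exponents for an LPP model with $\ga>2$. The threshold has a simple explanation. An optimal path should collect about $w^{-1/\chi}$ weights of order $w$ per unit time. The sum of the small weights then converges when $\ga<2$, and the sum of their squares converges when $\ga<7/2$. We do not prove that the renormalized problem has a \emph{unique} limit point, see Remark~\ref{rem:open}.

\subsection{Organization of the article}
The results are stated in Section~\ref{sec:main}: the E-LPP estimates in Section~\ref{sec:ELPP}, the renormalization and its threshold in Section~\ref{sec:appI}, and the fluctuation exponents in Section~\ref{sec:appII}. Sections~\ref{sec:proof1} to~\ref{sec:proof4} contain the proofs, in the same order.

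\section{Main Results}\label{sec:main}

Let $\nu$ be a finite measure on $(0,\infty)$, and let $\cP$ be a Poisson process of points $(w,t,x)$ with intensity $\nu(\dd w)\dd t\,\dd x$. For an absolutely continuous path $\gamma:[s,t]\to\bbR$, let $\pi(\gamma)$ be the total weight of the points of $\cP$ on its graph with times in $(s,t)$. The \emph{value} of $\gamma$ is $\pi(\gamma)-\ent(\gamma)$. We write $T_\nu(p,q)$ for the supremum of the values of paths between two space-time points $p$ and $q$, and we set
\[
T^{\rm p}_\nu(t)=T_\nu\big((0,0),(t,0)\big),\qquad
T^{\rm f}_\nu(t)=\sup_{\gamma:[0,t]\to\bbR,\ \gamma(0)=0}\big\{\pi(\gamma)-\ent(\gamma)\big\}.
\]
These are the \emph{pinned} and the \emph{free} problem, and $0\le T^{\rm p}_\nu\le T^{\rm f}_\nu$. A statement about $T_\nu(t)$ applies to both. For unit weights this is the model of \cite{BCK}. By superadditivity, the time constant
\[
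\sm(\nu)=\lim_{t\to\infty}t^{-1}\bbE T^{\rm p}_\nu(t)=\sup_{t>0}t^{-1}\bbE T^{\rm p}_\nu(t)
\]
exists in $[0,\infty]$. We write $\nu^{\le u}$ for the restriction of $\nu$ to $(0,u]$. Given $\ga>1/2$ and $A>0$, we call $\nu$ \emph{admissible} if
\[
\nu\big((w,\infty)\big)\le Aw^{-\ga}\qquad\text{for all }w>0 .
\]
Unless stated otherwise, constants $c,C>0$ depend only on $\ga$ and $A$. In particular they do not depend on the total mass of $\nu$.

\subsection{Entropy-controlled LPP in a weighted background}\label{sec:ELPP}

For a finite set $\Delta\subset(0,t)\times\bbR$, let $T_\nu(t;\Delta)$ be defined as $T_\nu(t)$, with the paths required to go through $\Delta$. We measure the cost of visiting $\Delta$ by
\[
\ent_\nu(\Delta)=\bbE T^{\rm f}_\nu(t)-T^{\rm f}_\nu(t;\Delta).
\]
Let $\Upsilon_m$ consist of $m$ independent uniform points of $[0,t]\times[-x,x]$, independent of $\cP$, and put
\[
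\cL^{(B)}_{m,\nu}(t,x)=\max\big\{|\Delta|:\ \Delta\subset\Upsilon_m,\ \ent_\nu(\Delta)\le B\big\},\qquad \max\emptyset=0 .
\]
For $\nu=0$ these are the entropy of $\Delta$ and the E-LPP of \cite{BT}.

\begin{theorem}\label{thm:ELPP}
Let $\ga\in(1/2,7/2)$, let $\nu$ be admissible and carried by $(0,u]$, and let $t>0$. Set $\sigma^2=t\,u^{(7-2\ga)/3}$.

\emph{(i)} We have $|\bbE T_\nu(t)-\sm(\nu)t|\le C\sigma$, and
\begin{equation}\label{eq:conc}
\log\bbE\, e^{\gl(T_\nu(t)-\bbE T_\nu(t))}\le C\gl^2\sigma^2\qquad\text{for }|\gl|\le c/u .
\end{equation}
In particular $\var\, T_\nu(t)\le C\sigma^2$.

\emph{(ii)} For all $x>0$, $1\le k\le m$ and $B\ge ku+\sigma\sqrt k$,
\[
\bbP\big(\cL^{(B)}_{m,\nu}(t,x)\ge k\big)\le\Big(\frac{C(Bt/x^2)^{1/2}m}{k^2}\Big)^k .
\]
\end{theorem}

When $\nu=0$ we may let $u\downarrow0$, and (ii) becomes \cite[Theorem 2.1(i)]{BT}. The theorem is uniform in $\nu$, although for $\ga\ge2$ the mean $\bbE T_\nu(t)$ is unbounded over admissible measures.

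\subsection{Application I: renormalization of the variational problem}\label{sec:appI}

By scaling it is enough to consider $\beta=1$ in \eqref{eq:BT}. For $\gep\in(0,1]$ let
\[
\nu_\gep(\dd w)=\tfrac\ga2w^{-\ga-1}\ind_{\{w>\gep\}}\dd w,\qquad \cT^{(\gep)}=T_{\nu_\gep}(1).
\]
All these variables are built from the Poisson process of \eqref{eq:BT}, by discarding the weights $w\le\gep$. In the free case $\cT^{(\gep)}\uparrow\cT_1$ as $\gep\downarrow0$. Define the counterterm
\[
c_\gep=\begin{cases}0&\text{if }\ga<2,\\ \sm(\nu_\gep^{\le1})&\text{if }\ga=2,\\ \sm(\nu_1)\,\gep^{-2(\ga-2)/3}&\text{if }\ga>2.\end{cases}
\]

\begin{theorem}\label{thm:renorm}
Let $\ga\in(1/2,7/2)$ and $X_\gep=\cT^{(\gep)}-c_\gep$, in the free or the pinned case.

\emph{(i)} If $\ga>2$ then $\sm(\nu_1)\in(0,\infty)$. If $\ga=2$ then $c_\gep/\log(1/\gep)$ converges to a limit in $(0,\infty)$.

\emph{(ii)} As $r\to\infty$, uniformly in $\gep\in(0,1]$,
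\begin{equation}\label{eq:tail}
\bbP(X_\gep>r)=\big(K_\ga+o(1)\big)\,r^{-(\ga-1/2)},\qquad \bbP(X_\gep<-r)\le Ce^{-cr}.
\end{equation}
Here $K_\ga=\frac{\sqrt{2\pi}\,\Gamma(\ga-1/2)}{3\,\Gamma(\ga)}$ in the free case, and $K_\ga$ is $\frac{3\pi}{16}$ times this number in the pinned case.

\emph{(iii)} Every sequence $\gep_n\to0$ has a subsequence along which $X_{\gep_n}$ converges almost surely and in $L^\upsilon$, for all $0<\upsilon<\ga-1/2$. The limit is a finite, non-constant function of the Poisson process, and it satisfies \eqref{eq:tail}.
\end{theorem}

For $\ga<2$ the free limit is $\cT_1$. Thus \eqref{eq:tail} sharpens the moment bound of \cite[Theorem 2.4]{BT} to exact asymptotics, and shows that the moment of order $\ga-1/2$ is infinite. For $\ga=2$, the order $c_\gep\asymp\log(1/\gep)$ follows from \cite{BSV}.

For $\ga\in(5/2,7/2)$ the convergence in (iii) holds in $L^2$. The next result shows that $7/2$ cannot be replaced by a larger number.

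\begin{theorem}\label{thm:sharp}
Let $\ga>7/2$, and consider the pinned case. There is a sequence $\gep_n\to0$ such that, whatever the constants $b_n$, no subsequence of $\cT^{(\gep_n)}-b_n$ converges in $L^2$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:sharp} does not contradict \eqref{eq:flory} for $\ga\in(7/2,5)$. The proof shows that if $\var\,T^{\rm p}_{\nu_1}(t)=O(t^{2\chi})$, as predicted, then resampling only the weights in $(1,2]$ changes $T^{\rm p}_{\nu_1}(t)$ by an amount which is not $o(t^\chi)$ in probability. So in that range the large weights may set the size of the fluctuations, but they do not determine their value.
\end{remark}

\subsection{Application II: fluctuation exponents}\label{sec:appII}

We now fix the law of the weights and let the time grow. The exponents $\chi,\xi$ are those of \eqref{eq:flory}.

\begin{theorem}\label{thm:flory}
Let $\ga\in(2,7/2)$, and let $\nu$ be a finite measure with $\nu((w,\infty))\asymp w^{-\ga}$ as $w\to\infty$. Write $T(t)=T^{\rm f}_\nu(t)$, and let $\gamma_t$ be an optimal path. Then, for all $t\ge1$ and $r\ge1$,
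\[
\bbP\big(|T(t)-\sm(\nu)t|>rt^\chi\big)\asymp r^{-(\ga-1/2)},\qquad
\bbP\big(\max|\gamma_t|>rt^\xi\big)\asymp r^{-(2\ga-1)},
\]
with constants depending only on $\nu$. In particular $\bbE|T(t)-\bbE T(t)|\asymp t^\chi$ and $\bbE\max|\gamma_t|\asymp t^\xi$. If $\ga>5/2$, then $\var\,T(t)\asymp t^{2\chi}$.
\end{theorem}

\begin{remark}\label{rem:open}
We expect that for $\ga\in[2,7/2)$ the limit in Theorem~\ref{thm:renorm}(iii) does not depend on the subsequence, but we have not proved it. The case $\ga=7/2$ and the exponents for $\ga\ge7/2$ also remain open. Our proofs use shear invariance, so they do not cover lattice models.
\end{remark}

\section{Proof of Theorem \ref{thm:ELPP}}\label{sec:proof1}

\subsection{Ideas of the proof}
The fluctuations are controlled by the sum of the squared weights on an optimal path. Counting these weights with the E-LPP of \cite{BT} loses too much, because for $\ga\ge2$ the entropy of that path diverges with the cut-off. Instead, we bound the weight collected above a level $v$ by the gain obtained from doubling all the weights above $v$. We estimate this gain by inserting those weights into the background of the smaller ones. The divergent contribution of the background cancels, and only its fluctuations remain. This gives a closed inequality for the fluctuations.

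Throughout, $\theta=1/\chi=(2\ga-1)/3$, so that $\ga<7/2$ means $\theta<2$. We write $\fin$ for the terminal condition, which is either the point $(t,0)$ or the free end at time $t$. We use the Mecke formula, the Harris inequality and the chaos expansion for Poisson processes, see \cite[Chapters 4, 18, 20]{LP}.

\subsection{Elementary properties}\label{sec:elem}

\emph{Shear.} The maps $(t,x)\mapsto(t,x+\varphi(t))$ preserve the law of $\cP$. Taking $\varphi$ affine gives
\begin{equation}\label{eq:shear}
T_\nu\big((s,x),(t,y)\big)\overset{(\dd)}=T^{\rm p}_\nu(t-s)-\frac{(y-x)^2}{2(t-s)} .
\end{equation}

\emph{Concatenation.} We have $T_\nu(p,q)\ge T_\nu(p,p')+T_\nu(p',q)$ if the time of $p'$ is between those of $p$ and $q$, and likewise with a free end. Values over disjoint time intervals are independent.

\emph{Scaling.} The map $(w,t,x)\mapsto(w/\ell^\chi,t/\ell,x/\ell^\xi)$ divides all values by $\ell^\chi$. It turns $\nu$ into the measure $\nu^{[\ell]}$ given by $\nu^{[\ell]}((w,\infty))=\ell^{\ga\chi}\nu((\ell^\chi w,\infty))$. Hence
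\begin{equation}\label{eq:scaling}
T_\nu(\ell t)\overset{(\dd)}=\ell^\chi\, T_{\nu^{[\ell]}}(t),\qquad \sm(\nu^{[\ell]})=\ell^{1-\chi}\sm(\nu).
\end{equation}
This operation preserves admissibility, and $\nu_\gep^{[\ell]}=\nu_{\gep\ell^{-\chi}}$.

\emph{Optimal paths.} It is enough to consider polygonal paths with vertices in $\cP$. Suppose that the problem with all weights doubled has a finite value $T^*$. A path with nonnegative value satisfies $\ent(\gamma)\le2\pi(\gamma)-\ent(\gamma)\le T^*$, so it stays in a bounded box. That box contains finitely many points, so an optimal path exists. The finiteness of $T^*$ will follow from Lemma~\ref{lem:insert} if $\nu$ has bounded support, and from Proposition~\ref{prop:tail} if $\nu$ is admissible with $\ga<7/2$.

\subsection{Inserting points in a background}
Fix $t$ and set
\[
g_\nu(\gl)=\gl^{-1}\log\bbE e^{\gl T_\nu(t)}\quad(\gl>0),\qquad g_\nu(0)=\bbE T_\nu(t).
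\]
This function is nondecreasing in $\gl$. For $\nu=0$, the next lemma is a Laplace transform version of the volume computation of \cite{BT}, and it is essentially the insertion estimate of \cite{BSV}.

\begin{lemma}\label{lem:insert}
Let $\nu,\nu'$ be finite measures with bounded support, and let $\gl>0$. Writing $p_i=(t_i,x_i)$, we have
\begin{equation}\label{eq:insert}
\int_{0<t_1<\dots<t_k<t}\bbE e^{\gl T_\nu(t;\{p_1,\dots,p_k\})}\,\dd p_1\cdots\dd p_k\le\frac{\big(\pi t^{3/2}/\sqrt{2\gl}\big)^k}{\Gamma(3k/2+1)}\;\bbE e^{\gl T_\nu(t)} .
\end{equation}
Moreover,
\begin{equation}\label{eq:layer}
g_{\nu+\nu'}(\gl)\le g_\nu(\gl)+2t\,\gl^{-4/3}\Big(\int e^{\gl w}\nu'(\dd w)\Big)^{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p_0=(0,0)$ and $s_i=t_i-t_{i-1}$. By independence and \eqref{eq:shear}, the integrand in \eqref{eq:insert} is at most
\[
\prod_{i=1}^ke^{-\gl(x_i-x_{i-1})^2/2s_i}\ \times\ \bbE e^{\gl T_\nu(t-t_k)}\prod_{i=1}^k\bbE e^{\gl T^{\rm p}_\nu(s_i)} .
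\]
The factor after the multiplication sign equals $\bbE e^{\gl T_\nu(t;\{(t_1,0),\dots,(t_k,0)\})}$, so it is at most $\bbE e^{\gl T_\nu(t)}$. The Gaussian integrals give $\prod_i\sqrt{2\pi s_i/\gl}$. Finally, the integral of $\prod_i\sqrt{s_i}$ over the simplex is $\Gamma(3/2)^kt^{3k/2}/\Gamma(3k/2+1)$. This proves \eqref{eq:insert}.

For \eqref{eq:layer}, superpose independent processes with measures $\nu$ and $\nu'$. Bound $e^{\gl T_{\nu+\nu'}(t)}$ by the sum of $e^{\gl(w_1+\dots+w_k+T_\nu(t;\Delta))}$ over all finite sets $\Delta$ of points of the second process, where $w_1,\dots,w_k$ are their weights. By the Mecke formula and \eqref{eq:insert}, the sets of size $k$ contribute at most
\begin{equation}\label{eq:termk}
\frac{y^k}{\Gamma(3k/2+1)}\,\bbE e^{\gl T_\nu(t)},\qquad y=\frac{\pi t^{3/2}}{\sqrt{2\gl}}\int e^{\gl w}\nu'(\dd w),
\end{equation}
to the expectation. If $(G_b)_{b\ge0}$ is the standard Gamma process, then $e^{-z}z^b/\Gamma(b+1)=\bbP(G_b\le z<G_{b+1})$. These events are disjoint for $b\in\frac32\mathbb Z_+$. Hence $\sum_{k\ge0}y^k/\Gamma(3k/2+1)\le\exp(y^{2/3})$, which gives \eqref{eq:layer}.
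\end{proof}

Let now $\nu$ be admissible, with $\ga<7/2$, and fix $a=(2-\theta)/2\in(0,1)$. Write $T_u$ and $g_u$ for $T_{\nu^{\le u}}(t)$ and $g_{\nu^{\le u}}$. For $0<v<u$, let $T_u^v$ and $g_u^v$ be the same quantities after the weights in $(v,u]$ have been doubled. Set
\[
S(v,u)=\sum_{j\ge0:\ 2^jv<u}(2^jv)^{1-\theta}.
\]
Integrating term by term, we find
\begin{equation}\label{eq:intS}
\int_0^uS(v,u)\,\dd v=\frac{2u^{2-\theta}}{2-\theta}.
\end{equation}
The next lemma is a dyadic iteration like the one in \cite{BSV}, run from the small weights to the large ones.

\begin{lemma}\label{lem:chain}
For $0<v<u$ and $0\le\gl\le a/u$, we have $g_u^v(\gl)\le g_v(a/v)+Ct\,S(v,u)$.
\end{lemma}

\begin{proof}
Start from $\nu^{\le v}$, and add the doubled weights coming from $(2^jv,2^{j+1}v\wedge u]$ for $j=0,1,\dots$ in turn. At step $j$, lower the parameter to $\gl_j=a/(2^jv)$, which does not increase $g$, and then apply \eqref{eq:layer}. The added measure has mass at most $A(2^jv)^{-\ga}$, and $\gl_jw\le4$ on its support. So the cost of this step is at most $Ct(2^jv)^{4/3-2\ga/3}=Ct(2^jv)^{1-\theta}$. The last parameter used is larger than $a/u$.
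\end{proof}

\subsection{Concentration}
Let $\bbE_\gl$ be the expectation tilted by $e^{\gl T_u}$, and let $\psi(\gl)=\log\bbE e^{\gl T_u}$. For $z\in\cP$, let $d_z\in[0,u]$ be the decrease of $T_u$ when $z$ is removed, and put $V=\sum_{z\in\cP}d_z^2$. We use Wu's modified logarithmic Sobolev inequality \cite{Wu}. With $D_zF=F(\cP\cup\{z\})-F(\cP)$ and $\mu$ the intensity of $\cP$, it reads
\[
\bbE[Fe^F]-\bbE e^F\log\bbE e^F\le\bbE\Big[e^F\int\big(D_zF\,e^{D_zF}-e^{D_zF}+1\big)\mu(\dd z)\Big].
\]
Take $F=\gl T_u$ and apply the Mecke formula to the right-hand side. Since $e^{-y}-1+y\le y^2$ for $|y|\le1$, we get
\begin{equation}\label{eq:LSI}
\gl\psi'(\gl)-\psi(\gl)\le\bbE_\gl\sum_{z\in\cP}\big(e^{-\gl d_z}-1+\gl d_z\big)\le\gl^2\,\bbE_\gl V,\qquad|\gl|\le1/u .
\end{equation}

Let $\gamma$ be an optimal path. A point off $\gamma$ has $d_z=0$, and a point on $\gamma$ has $d_z\le w$, its weight. Also, evaluating $\gamma$ with the doubled weights shows that its weights above $v$ sum to at most $T_u^v-T_u$. Writing $w^2=\int_0^\infty w\ind_{\{w>v\}}\dd v$, we obtain
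\begin{equation}\label{eq:V}
\sum_{z\in\cP:\ w\le\delta}d_z^2\le\int_0^\delta(T_u^v-T_u)\,\dd v\qquad\text{for }0<\delta\le u .
\end{equation}

\subsubsection*{Upper deviations}
Let $\phi(v)=g_v(a/v)-g_v(0)$. For $0<\gl\le a/u$ we have $g_u(\gl)\ge\bbE T_u\ge g_v(0)$. So Jensen's inequality and Lemma~\ref{lem:chain} give
\[
\bbE_\gl[T_u^v-T_u]\le\gl^{-1}\log\bbE_\gl e^{\gl(T_u^v-T_u)}=g_u^v(\gl)-g_u(\gl)\le\phi(v)+Ct\,S(v,u).
\]
By \eqref{eq:LSI} we have $g_u'(\gl)\le\bbE_\gl V$. Combining this with \eqref{eq:V} and \eqref{eq:intS},
\begin{equation}\label{eq:closed}
g_u'(\gl)\le\int_0^u\phi(v)\,\dd v+Ctu^{2-\theta},\qquad0<\gl\le a/u .
\end{equation}
Let $K=\sup_{0<v\le u}\phi(v)/(tv^{1-\theta})$. This is finite, because \eqref{eq:layer} with an empty background bounds $\phi(v)$ by a $\nu$-dependent multiple of $tv^{4/3}$. Apply \eqref{eq:closed} with any $u'\le u$ in place of $u$, and integrate over $\gl\in(0,a/u']$. This gives
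\[
K\le a\Big(\frac K{2-\theta}+C\Big)=\frac K2+aC .
\]
Hence $K\le C$. Then \eqref{eq:closed} gives $g_u'\le C\sigma^2$ on $(0,a/u]$, which is \eqref{eq:conc} for $\gl\ge0$. Since $v^{1-\theta}\le S(v,u)$, Lemma~\ref{lem:chain} now becomes
\begin{equation}\label{eq:chain2}
g_u(\gl)\le g_u^v(\gl)\le\bbE T_v+Ct\,S(v,u),\qquad 0<v<u,\quad0\le\gl\le a/u .
\end{equation}

\subsubsection*{Lower deviations}
Let $h(\eta)=\log\bbE e^{-\eta(T_u-\bbE T_u)}$ for $0<\eta\le1/(2u)$. Both $T_u$ and $T_u^v$ are increasing functions of $\cP$, so $\bbE_{-\eta}T_u^v\le\bbE T_u^v$ by the Harris inequality. Also $\bbE_{-\eta}T_u=\bbE T_u-h'(\eta)$. By \eqref{eq:V}, \eqref{eq:chain2} and \eqref{eq:intS}, we get $\bbE_{-\eta}V\le C\sigma^2+uh'(\eta)$. Thus \eqref{eq:LSI} yields $(h/\eta)'\le C\sigma^2+uh'$. Integrating gives $h/\eta\le C\sigma^2\eta+uh$, and so $h\le2C\sigma^2\eta^2$. This completes the proof of \eqref{eq:conc}.

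\subsection{The mean}
As in \cite{Al}, we deduce the bound on the mean from the bound on the variance.

\begin{lemma}\label{lem:mean}
Suppose that $\sm(\nu)<\infty$ and that optimal paths exist. Suppose also that $\var\,T^{\rm p}_\nu(t)\le A_0^2t^{2\zeta}$ for all $t>0$, where $A_0>0$ and $\zeta\in(0,1)$. Then $|\bbE T_\nu(t)-\sm(\nu)t|\le C_\zeta A_0t^\zeta$ for all $t>0$.
\end{lemma}

\begin{proof}
Write $f(t)=\bbE T^{\rm p}_\nu(t)$, $\sm=\sm(\nu)$, $\varsigma=A_0t^\zeta$ and $b=\sqrt{\varsigma t}$. If $(X_j)_{j\in\mathbb Z}$ are centered with variance at most $9\varsigma^2$, then the inequality $(x-y)_+\le x^2/4y$ gives
\begin{equation}\label{eq:max}
\bbE\sup_j\big(X_j-j^2\varsigma/4\big)\le C\varsigma .
\end{equation}
Choose $\kappa\in(0,1)$ with $2^\zeta+2\kappa^\zeta<2$, and let $s=\kappa t$. Let $Y$ maximize
\[
y\longmapsto T\big(0,(t,y)\big)+T\big((t+2s,y),(2t+2s,0)\big).
\]
The maximum has the law of $T^{\rm p}(2t)$, and $Y$ is independent of the points with times in $(t,t+2s)$. Put $q_j=(t+s,jb)$, and join $(t,Y)$ to $(t+2s,Y)$ through the $q_j$ for which $jb$ is closest to $Y$. This shows that
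\[
\bbE\sup_j\big[T(0,q_j)+T\big(q_j,(2t+2s,0)\big)\big]\ge f(2t)+2f(s)-\frac{b^2}{4s}.
\]
By \eqref{eq:shear} and \eqref{eq:max}, the left-hand side is at most $2f(t+s)+C\varsigma$. For $\eta>0$, the function $\delta(t)=(\sm-\eta)t-f(t)$ therefore satisfies
\[
2\delta\big((1+\kappa)t\big)\le\delta(2t)+2\delta(\kappa t)+C_\zeta A_0t^\zeta .
\]
The number $R=\sup_t\delta(t)/t^\zeta$ is finite, since $\delta(t)\le\sm t$ and $\delta(t)<0$ for large $t$. If $R>0$, the last display gives $2R\le(2^\zeta+2\kappa^\zeta)R+C_\zeta A_0$. So $R\le C_\zeta A_0$ in all cases. Letting $\eta\downarrow0$ gives $0\le\sm t-f(t)\le C_\zeta\varsigma$, which is the pinned case.

In the free case, join the endpoint of an optimal path to the closest of the points $(2t,jb)$. By \eqref{eq:max},
\[
\bbE T^{\rm f}(t)+f(t)-\varsigma/8\le\bbE\sup_jT\big(0,(2t,jb)\big)\le f(2t)+C\varsigma .
\]
Hence $f(t)\le\bbE T^{\rm f}(t)\le\sm t+C_\zeta\varsigma$.
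\end{proof}

If $\nu$ is carried by $(0,u]$, then $\sm(\nu)<\infty$ by \eqref{eq:layer}. Lemma~\ref{lem:mean} with $\zeta=1/2$ and $A_0^2=Cu^{2-\theta}$ then completes the proof of Theorem~\ref{thm:ELPP}(i).

\subsection{The E-LPP estimate}
Passing to a subset does not increase $\ent_\nu$. So on the event in (ii) there is a set $\Delta\subset\Upsilon_m$ of exactly $k$ points with $T^{\rm f}_\nu(t;\Delta)\ge\bbE T^{\rm f}_\nu(t)-B$. The $k$-point density of $\Upsilon_m$ is at most $(m/2tx)^k$. Take $\gl=ck/B$, so that $\gl\le c/u$ and $\gl^2\sigma^2\le c^2k$. By Markov's inequality, \eqref{eq:insert} and \eqref{eq:conc}, the probability is at most
\[
e^{\gl B+C\gl^2\sigma^2}\Big(\frac m{2tx}\Big)^k\frac{(\pi t^{3/2}/\sqrt{2\gl})^k}{\Gamma(3k/2+1)}\le\Big(\frac{C(Bt/x^2)^{1/2}m}{k^2}\Big)^k .\qed
\]

\section{Proof of Theorem \ref{thm:renorm}}\label{sec:proof2}

\subsection{The counterterm}
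If $\ga>2$, then $S(1,u)\le C$ for all $u$. Letting $u\to\infty$ in \eqref{eq:chain2} gives $\bbE T_\nu(t)\le\bbE T_{\nu^{\le1}}(t)+Ct$. Hence, for every admissible $\nu$,
\begin{equation}\label{eq:m1}
0\le\sm(\nu)-\sm(\nu^{\le1})\le C\qquad(2<\ga<7/2).
\end{equation}
In particular $\sm(\nu_1)$ is finite, and it is positive because $\bbE T^{\rm p}_{\nu_1}(1)>0$. By \eqref{eq:scaling} we have $\sm(\nu_\gep)=\gep^{1-\theta}\sm(\nu_1)=c_\gep$. If $\ga<2$, then \eqref{eq:chain2} with $v=\gep$ and $u=1$ gives $\sm(\nu_\gep^{\le1})\le CS(\gep,1)\le C$. So in all cases
\begin{equation}\label{eq:ceps}
\big|c_\gep-\sm(\nu_\gep^{\le1})\big|\le C .
\end{equation}

Let now $\ga=2$ and $a_n=c_{2^{-n}}$. As in \cite{OP}, we use approximate superadditivity in the number of scales. The sequence $(a_n)$ is nondecreasing, $a_1>0$, and $a_n\le Cn$ by \eqref{eq:chain2}. Take an optimal pinned path on $[0,t]$ for the weights in $(2^{-k},1]$, and let $N$ be its number of points. Its total weight is at most the value of the problem with doubled weights, so \eqref{eq:chain2} gives $\bbE N\le Ck2^kt$.

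Between consecutive vertices of this path, optimize over the weights in $(2^{-n}u,u]$, where $u=2^{-k-R}$ and $R\ge0$ is an integer. Since $\chi=1$, these weights have time constant $a_n$. By \eqref{eq:shear} and Theorem~\ref{thm:ELPP}(i), a segment of duration $s$ gains at least $a_ns-C\sqrt{su}$ on average. Summing over the segments, using the Cauchy--Schwarz inequality and letting $t\to\infty$, we get
\[
a_{n+k+R}\ge a_n+a_k-C\sqrt{k2^{-R}} .
\]
With $k=1$ and $R$ large, this gives $\liminf a_n/n>0$. With $R=0$, it gives $\liminf a_n/n\ge(a_k-C\sqrt k)/k$ for every $k$, so $a_n/n$ converges. Since $c_\gep$ is monotone in $\gep$, part (i) follows.

\subsection{The tails}
In this subsection $t=1$, $\nu$ is admissible, $T=T_\nu(1)$ and $\sm_1=\sm(\nu^{\le1})$. The entropy needed to visit the point $(s,x)$ is $x^2/2h(s)$, where $h(s)=s$ in the free case and $h(s)=s(1-s)$ in the pinned case. The expected number of points with $w-x^2/2h(s)>r$ is
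\[
\Lambda(r)=b\int\sqrt{(w-r)_+}\ \nu(\dd w)\le Cr^{1/2-\ga},\qquad b=2\int_0^1\sqrt{2h(s)}\,\dd s .
\]

\begin{proposition}\label{prop:tail}
Let $\ga\in(1/2,7/2)$. There is $\eta=\eta(\ga)>0$ such that, for all $r\ge1$,
\[
\big|\bbP(T-\sm_1>r)-\Lambda(r)\big|\le Cr^{1/2-\ga-\eta},\qquad\bbP(T-\sm_1<-r)\le Ce^{-cr}.
\]
\end{proposition}

\begin{proof}
The second bound follows from $T\ge T_1$ and Theorem~\ref{thm:ELPP}(i). For the first one we may assume that $r$ is large.

\emph{Lower bound.} With probability at least $\Lambda(r+\sqrt r)-Cr^{1-2\ga}$, some point satisfies $w-x^2/2h(s)>r+\sqrt r$. Choose such a point by looking only at the weights above $1$, and join it to both ends using the weights in $(0,1]$. By \eqref{eq:shear}, Theorem~\ref{thm:ELPP}(i) and Chebyshev's inequality, the resulting path has value larger than $\sm_1+r$ with conditional probability at least $1-C/r$. It remains to note that $\Lambda(r)-\Lambda(r+\sqrt r)\le Cr^{1/4-\ga}$.

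\emph{Upper bound.} Since $S(1,u)\le2u$, Theorem~\ref{thm:ELPP}(i) and \eqref{eq:chain2} give
\begin{equation}\label{eq:expu}
\bbE e^{\gl(T_u-\sm_1)}\le C\qquad\text{for }u\ge1,\ 0\le\gl\le c/u .
\end{equation}
Let $\kappa=(\ga-1/2)/4\ga$, $v_j=2^jr$ and $u_j=v_j^{1-\kappa}$. If $T>\sm_1+r$, there is a polygonal path with value larger than $\sm_1+r$. Let $j\ge0$ be the least index such that all its weights are at most $v_j$, and let $k$ be the number of its weights above $u_j$.

If $k=0$, then $j=0$ and $T_{u_0}>\sm_1+r$. By \eqref{eq:expu}, this has probability at most $Ce^{-cr^\kappa}$.

For $k\ge2$, use Markov's inequality with $\gl=c/v_j$. Apply \eqref{eq:termk} with the background $\nu^{\le u_j}$ and with $\nu'$ the restriction of $\nu$ to $(u_j,v_j]$. Here $y\le Cv_j^{1/2}u_j^{-\ga}$, which is small. By \eqref{eq:expu}, the total probability is at most
\[
C\sum_j\big(v_j^{1/2}u_j^{-\ga}\big)^2\le Cr^{\frac32(\frac12-\ga)} .
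\]

If $k=1$, the one weight above $u_j$ lies in $I_j$, where $I_0=(u_0,r]$ and $I_j=(v_j/2,v_j]$ for $j\ge1$. For a fixed point $p=(s,x)$, shear and concatenation show that $T_{\nu^{\le u_j}}(1;\{p\})+x^2/2h(s)$ is stochastically dominated by $T_{u_j}$. By the Mecke formula, this case has probability at most
\[
b\sum_j\int_{I_j}\bbE\sqrt{(w-r+T_{u_j}-\sm_1)_+}\ \nu(\dd w).
\]
By \eqref{eq:expu}, the weights $w\le r/2$ contribute at most $Ce^{-cr^\kappa}$. For $w>r/2$ the expectation is at most $\sqrt{(w-r)_+}+C\sqrt{u_j}$. These weights therefore contribute at most
\[
\Lambda(r)+C\sum_jv_j^{-\ga}\sqrt{u_j}\le\Lambda(r)+Cr^{1/2-\ga-\kappa/2}.\qedhere
\]
\end{proof}

For $\nu=\nu_\gep$ and $r\ge1$, a Beta integral gives
\[
\Lambda(r)=\frac{b\sqrt\pi\,\Gamma(\ga-1/2)}{4\,\Gamma(\ga)}\,r^{1/2-\ga}.
\]
We have $b=4\sqrt2/3$ in the free case and $b=\pi\sqrt2/4$ in the pinned case. Together with \eqref{eq:ceps}, this proves part (ii).

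We also need the following consequence. Let $T^*$ be the value obtained by doubling the weights above $1$. The corresponding measure is admissible with the constant $2^\ga A$, and it has the same $\sm_1$. If $u\ge1$ and $T\ne T_u$, some path with a weight above $u$ has value at least $T_1$, and so $T^*\ge T_1+u$. Proposition~\ref{prop:tail}, applied to $T^*$ and to $T_1$, gives
\begin{equation}\label{eq:trunc}
\bbP(T\ne T_u)\le Cu^{1/2-\ga}.
\end{equation}

\subsection{Compactness}
Let $\mu$ be the intensity of the Poisson process in \eqref{eq:BT}, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. We use a Poisson version of the criterion of \cite{DMN}.

\begin{lemma}\label{lem:compact}
Suppose that $\bbE F_n^2$ and $\bbE\|DF_n\|^2$ are bounded. Suppose that there are finite-rank orthogonal projections $\Pi$ of $L^2(\mu)$ which make $\limsup_n\bbE\|(1-\Pi)DF_n\|^2$ arbitrarily small. Then $(F_n)$ is relatively compact in $L^2$.
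\end{lemma}

\begin{proof}
If $F=\sum_kI_k(f_k)$ is the chaos expansion of $F$, then $D_zF=\sum_kkI_{k-1}(f_k(z,\cdot))$. Let $\Pi_i$ denote $\Pi$ acting on the $i$-th variable. Since $1-\Pi^{\otimes k}\le\sum_{i\le k}(1-\Pi_i)$, we have
\[
\bbE\Big(F-\sum_{k\le N}I_k(\Pi^{\otimes k}f_k)\Big)^2\le\bbE\|(1-\Pi)DF\|^2+\frac1N\,\bbE\|DF\|^2 .
\]
The approximating sum is an orthogonal projection of $F$ onto a fixed finite-dimensional space. So $(F_n)$ is totally bounded.
\end{proof}

Fix $u>1$ and a sequence $\gep_n\to0$. Until the end of this section, $T$ and $\sm$ refer to the measure $\nu_{\gep_n}^{\le u}$, and constants may depend on $u$ but not on $n$. Let $\widetilde T(p,q)$ be $T(p,q)$ minus $\sm$ times the duration. We check that Lemma~\ref{lem:compact} applies to $F_n=\widetilde T(0,\fin)$. This sequence is bounded in $L^2$ by Theorem~\ref{thm:ELPP}(i). For $z=(w,p)$ with $p=(s,x)$,
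\[
D_zF_n=\big(w+H(p)-F_n\big)_+\ind_{\{\gep_n<w\le u\}},\qquad H(p)=\widetilde T(0,p)+\widetilde T(p,\fin)\le F_n .
\]

\subsubsection*{Reduction to a box}
The Mecke formula, \eqref{eq:V} and \eqref{eq:chain2} give
\[
\int_{\{w\le\delta\}}\bbE(D_zF_n)^2\mu(\dd z)\le C\int_0^\delta S(v,u)\,\dd v .
\]
For $\delta=u$ this bounds $\bbE\|DF_n\|^2$, and the right-hand side tends to $0$ with $\delta$. Next, $H(p)+x^2/2h(s)$ is bounded in $L^2$, so $\bbP(D_zF_n>0)\le Cx^{-4}$ for large $|x|$. Also $D_zF_n\le u$. We can therefore choose $\delta$, then $R$, then a dyadic $\delta'$, so that the complement of
\[
\mathcal Q=(\delta,u]\times[\delta',1-\delta']\times[-R,R]
\]
contributes as little as we wish to $\bbE\|DF_n\|^2$, uniformly in $n$. From now on $\gep_n<\delta$, and constants may depend on $\mathcal Q$.

\subsubsection*{Regularity inside the box}
For a small dyadic $\eta$, cut $\mathcal Q$ into a grid of cells with sides at most $\eta$ and time sides $[j\eta,(j+1)\eta]$. Let $\Pi$ project onto the span of the indicators of the cells. In a given cell, fix a weight $w_0$ and a position $x_0$, and put
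\[
q^+=((j+2)\eta,x_0),\qquad q^-=((j-1)\eta,x_0),\qquad H_0=\widetilde T(0,q^+)+\widetilde T(q^-,\fin).
\]
On this cell we compare $D_zF_n$ with $u\wedge(w_0+H_0-F_n)_+$, which does not depend on $z$. The squared difference is at most $u(\eta+|H(p)-H_0|)$.

Let $e(s)=\bbE T^{\rm p}(s)-\sm s$. This function is superadditive, and $|e(s)|\le C\sqrt s$. For $p$ in the cell, the defect $\widetilde T(0,q^+)-\widetilde T(0,p)-\widetilde T(p,q^+)$ is nonnegative, and $\bbE|\widetilde T(p,q^+)|\le C\sqrt\eta$. Compute the mean of the defect with \eqref{eq:shear}, and use $e(s)\ge e(j\eta)-C\sqrt\eta$. We obtain
\[
\bbE\big|\widetilde T(0,q^+)-\widetilde T(0,p)\big|\le e\big((j+2)\eta\big)-e(j\eta)+C\sqrt\eta .
\]
The function $\bar e(s)=\bbE T(s)-\sm s$ is bounded on $[0,1]$ and satisfies $\bar e(s+s')\ge\bar e(s)+e(s')$. So the same argument gives
\[
\bbE\big|\widetilde T(q^-,\fin)-\widetilde T(p,\fin)\big|\le\bar e\big(1-(j-1)\eta\big)-\bar e\big(1-(j+1)\eta\big)+C\sqrt\eta .
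\]
All time slices of $\mathcal Q$ have the same $\mu$-measure, of order $\eta$, and the sums over $j$ telescope. Hence $\mathcal Q$ contributes at most $C\sqrt\eta$ to $\bbE\|(1-\Pi)DF_n\|^2$, and Lemma~\ref{lem:compact} applies.

\subsubsection*{Conclusion}
For each $u$, the difference $\sm-c_{\gep_n}$ is bounded, by \eqref{eq:chain2} and \eqref{eq:ceps}. A diagonal argument gives a subsequence along which $T_{\nu_{\gep_n}^{\le u}}(1)-c_{\gep_n}$ converges in $L^2$ for every integer $u\ge2$. By \eqref{eq:trunc}, $X_{\gep_n}$ is Cauchy in probability along this subsequence. A further subsequence converges almost surely. The uniform bounds \eqref{eq:tail} give the convergence in $L^\upsilon$, and they pass to the limit. This proves part (iii). \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:proof3}

\subsection{Ideas of the proof}
Here $\chi<1/2$. If the renormalization worked, resampling the smallest weights would leave the large weights on the optimal path unchanged. The changes of the value between these large weights would then add up like independent symmetric variables. So they would grow like the square root of the time, which is faster than $t^\chi$. The difficulty is that the pieces of an optimal path do not see a typical environment. We deal with this by a local modification, in the spirit of \cite{BK}.

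We argue by contradiction. Assume that every sequence $\gep_n\to0$ has a subsequence along which the pinned variable $\cT^{(\gep_n)}-\bbE\cT^{(\gep_n)}$ converges in $L^2$. Take $\nu=\nu_1$, and write $T(t)=T^{\rm p}_\nu(t)$ and $\sm=\sm(\nu)$. This measure is also admissible for the exponent $3$, so $0<\sm<\infty$ and optimal paths exist. Constants in this section depend only on $\ga$.

By \eqref{eq:scaling} and our assumption, $\var\,T(t)\le Ct^{2\chi}$ for $t\ge t_*$, for some $t_*$. For $t\le t_*$, the variable $T(t_*)$ dominates a sum of $\lfloor t_*/t\rfloor$ copies of $T(t)\ge0$, so $\bbE T(t)^2\le Ct\le Ct^{2\chi}$. Lemma~\ref{lem:mean} then gives
\begin{equation}\label{eq:H1}
\bbE\big(T(t)-\sm t\big)^2\le Ct^{2\chi}\qquad\text{for all }t>0 .
\end{equation}

Let $\cP'$ be obtained from $\cP$ by resampling all the points with weight in $(1,2]$. Let $\cG$ be generated by the common points, those with weight above $2$. Primes refer to $\cP'$. Set $\sD(p,q)=T(p,q)-T'(p,q)$ and $\sD(t)=T(t)-T'(t)$. In the setting of \eqref{eq:BT}, the conditional expectations given the weights above $2\gep$ converge to the identity as $\gep\to0$, uniformly on compact subsets of $L^2$. So our assumption and \eqref{eq:scaling} also give
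\begin{equation}\label{eq:H2}
\sD(t)/t^\chi\to0\quad\text{in probability as }t\to\infty .
\end{equation}
We show that \eqref{eq:H1} and \eqref{eq:H2} are incompatible.

Under $\bbP_t$, let the duration $s$ be uniform on $[t,2t]$ and independent of everything else, and include $s$ in $\cG$. Define
\[
Q(t,r)=\bbP_t\big(|\sD(s)|>r\big).
\]
A point of $\cP$ is \emph{pivotal} if removing it decreases $T(s)$. Every optimal path visits all the pivotal points. Given $r>0$ and $\varrho\in(0,1]$, a pair $(p,q)$ is \emph{good} if
\[
\bbP\big(|\sD(p,q)|>r\,\big|\,\cG\big)\ge\varrho/2 .
\]
This depends only on $p$, $q$ and the common points whose times lie strictly between those of $p$ and $q$.

\subsection{Good pairs add up}

\begin{lemma}\label{lem:LO}
Fix $\kappa>0$. Let $\mathcal S$ be the set of pivotal points with weight above $\kappa t^\chi$. Let $Z$ be the largest number of good pairs in $\mathcal S$ with disjoint time intervals. Then, for $n>0$ and $\gl\ge1$,
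\[
Q(t,\gl r)\ge\Big(1-\frac{C\gl}{\sqrt{\varrho n}}\Big)\bbP_t(Z\ge n)-o(1),
\]
where $o(1)$ depends only on $\kappa$ and $t$, and tends to $0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Take $t$ so large that $\kappa t^\chi>2$, and let $G(p)=T(s)-T(0,p)-T(p,\fin)$. An added point $(w,p)$ is pivotal if and only if $w>G(p)$. By the Mecke formula, given $s$,
\[
\bbE|\mathcal S\setminus\mathcal S'|=\iint_{w>\kappa t^\chi}\bbP\big(G(p)<w\le G'(p)\big)\,\nu(\dd w)\,\dd p .
\]
Rescale so that $s=1$. The weights then have density $\frac\ga2w^{-\ga-1}$ on a subset of $(\kappa/2,\infty)$. For fixed $p$, the integral over $w$ is at most $C_\kappa\bbE[1\wedge|G(p)-G'(p)|]$, which tends to $0$ by \eqref{eq:H2}. By \eqref{eq:H1}, if $p$ has position $x$, then $G(p)\ge2x^2-Y$ with $\bbE Y^2\le C$. So the integral over $w$ is also at most $C_\kappa(1\wedge x^{-4})$. By dominated convergence, $\bbP_t(\mathcal S\ne\mathcal S')\to0$.

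Given $\cG$, the sets $\mathcal S$ and $\mathcal S'$ are independent and identically distributed in a countable set. Let $\mathcal S_0$ be a most likely value. It is $\cG$-measurable, and $\bbP_t(\mathcal S=\mathcal S_0\mid\cG)\ge\bbP_t(\mathcal S=\mathcal S'\mid\cG)$. Hence the event $\{\mathcal S=\mathcal S'=\mathcal S_0\}$ has probability $1-o(1)$.

Choose, in a $\cG$-measurable way, a largest family of good pairs in $\mathcal S_0$ with disjoint time intervals, and let $Z_0$ be its size. List the points of these pairs and the two endpoints in time order as $p_0,p_1,\dots$, and set $\Sigma=\sum_i\sD(p_i,p_{i+1})$. On the above event, $Z=Z_0$ and $\sD(s)=\Sigma$.

Given $\cG$, the terms of $\Sigma$ are independent and symmetric. Each of the $Z_0$ terms coming from a good pair falls in any given interval of length $r$ with probability at most $1-\varrho/4$. The Kolmogorov--Rogozin inequality \cite[Chapter III]{Pe} states that, for independent variables $Y_i$ and $L\ge r$,
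\[
\sup_y\bbP\Big(\sum_iY_i\in[y,y+L]\Big)\le\frac{CL}r\Big(\sum_i\big(1-\sup_y\bbP(Y_i\in[y,y+r])\big)\Big)^{-1/2}.
\]
It gives $\bbP_t(|\Sigma|\le\gl r\mid\cG)\le C\gl/\sqrt{\varrho Z_0}$, and the lemma follows.
\end{proof}

\subsection{Creating good pairs}

\begin{lemma}\label{lem:create}
For every $\varrho\in(0,1]$ there is $\beta(\varrho)>0$ with the following property. Suppose that $\ell^\chi>2$, that $[t_0,t_0+4\ell]\subset[0,t]$, and that $Q(\ell,r)\ge\varrho$. Then there are events $B^*\subset B$ such that
\[
\bbP_t(B)\ge\beta(\varrho),\qquad\bbP_t(B\setminus B^*)\le\beta(\varrho)/100 .
\]
On $B^*$ there is a good pair of pivotal points with weights above $\ell^\chi$ and times in $[t_0+\ell/2,t_0+3\ell]$. If $t_0=0$, then $B$ depends only on the points of $\cP$ with times in $[\ell/2,3\ell]$.
\end{lemma}

\begin{proof}
Let $X$ maximize $x\mapsto T(0,(t_0,x))+T((t_0+4\ell,x),\fin)$, with $X=0$ if $t_0=0$. It is independent of the points in the slab $(t_0,t_0+4\ell)$, and the maximum has the law of $T(s-4\ell)$. Given $M\ge1$, call two points \emph{candidates} if their weights are in $(M\ell^\chi,2M\ell^\chi]$ and their locations are
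\[
p=(t_0+\tau,X+y),\qquad q=(t_0+\tau+\tau',X+y'),
\]
with $\tau\in[\ell/2,\ell]$, $\tau'\in[\ell,2\ell]$ and $|y|,|y'|\le\ell^\xi$. Since $\ga\chi=1+\xi$, the set of candidate pairs has intensity $cM^{-2\ga}$. Let $N$ be the number of good candidate pairs in $\cP$, and let $B=\{N\ge1\}$. Let $B^*$ be the event that some good candidate pair consists of two pivotal points.

By shear invariance, $\bbP(|\sD(\tau')|>r)\le\bbP((p,q)\text{ is good})+\varrho/2$. Average this over $\tau'$ and apply the Mecke formula, conditionally on the points outside the slab. This gives $\bbE N\ge c\varrho M^{-2\ga}$. Moreover $N\le N_1(N_1-1)$, where $N_1$ is a Poisson variable with mean $CM^{-\ga}$, so $\bbE N^2\le CM^{-2\ga}$. Hence
\begin{equation}\label{eq:PB}
\bbP_t(B)\ge c\varrho^2M^{-2\ga}.
\end{equation}

For candidate locations $p,q$, set $G(p,q)=T(s)-T(0,p)-T(p,q)-T(q,\fin)\ge0$. Let $e(s)=\bbE T(s)-\sm s$. Force the path through $(t_0,X)$ and $(t_0+4\ell,X)$. By \eqref{eq:shear} and \eqref{eq:H1}, the three pieces inside the slab have total mean at least $4\ell\sm-C\ell^\chi$. Therefore
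\[
\bbE[G(p,q)\mid s]\le e(s)-e(s-4\ell)+C\ell^\chi .
\]
The average of $e(s)-e(s-4\ell)$ over $s\in[t,2t]$ is at most $C\ell t^{\chi-1}\le C\ell^\chi$. So $\bbP_t(G(p,q)\ge M\ell^\chi)\le C/M$.

If $G(p,q)<M\ell^\chi$, then two points added at $p$ and $q$, with weights $w,w'>M\ell^\chi$, are both pivotal. Indeed, using both yields $T(s)-G(p,q)+w+w'$, while using at most one yields at most $T(s)+w\vee w'$. By the Mecke formula, $\bbP_t(B\setminus B^*)\le CM^{-2\ga-1}$. Comparing with \eqref{eq:PB}, it suffices to take $M=C\varrho^{-2}$ with $C$ large.
\end{proof}

\subsection{Conclusion}

\emph{Step 1: a gain of $\sqrt K$.} There are $c_1,\varrho_1>0$ such that, for every large $K$, every $t$ large enough depending on $K$, and every $r>0$,
\begin{equation}\label{eq:step1}
Q(t/K,r)\ge\tfrac12\quad\Longrightarrow\quad Q\big(t,c_1\sqrt K\,r\big)\ge\varrho_1 .
\end{equation}
To see this, apply Lemma~\ref{lem:create} with $\varrho=1/2$ and $\ell=t/K$ to $n_K=\lfloor K/4\rfloor$ consecutive slabs, and write $\beta=\beta(1/2)$. The number of slabs in which $B^*$ occurs is at most $n_K$ and has mean at least $0.99\beta n_K$. So it is at least $\beta n_K/2$ with probability at least $0.49\beta$. Apply Lemma~\ref{lem:LO} with $\kappa=K^{-\chi}$, $n=\beta n_K/2$ and $\gl=c_1\sqrt K$, where $c_1$ is small. This gives \eqref{eq:step1} with $\varrho_1=\beta/5$.

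\emph{Step 2: recovering the probability $1/2$.} There is an integer $J$ such that, for every large $t$ and every $r>0$,
\begin{equation}\label{eq:step2}
Q(8^{-j}t,r)\ge\varrho_1\ \text{ for all }1\le j\le J\quad\Longrightarrow\quad Q(t,r)\ge\tfrac12 .
\end{equation}
Apply Lemma~\ref{lem:create} with $\varrho=\varrho_1$, $t_0=0$ and $\ell_j=8^{-j}t$, and write $\beta=\beta(\varrho_1)$. The intervals $[\ell_j/2,3\ell_j]$ are disjoint, so the events $B_j$ are independent. For large $J$, at least $J\beta/2$ of them occur with probability at least $0.9$. By Markov's inequality, more than $J\beta/4$ of the events $B_j\setminus B_j^*$ occur with probability at most $0.04$. Thus $\bbP_t(Z\ge J\beta/4)\ge0.86$, for $\kappa=8^{-J\chi}$. Lemma~\ref{lem:LO} with $\gl=1$ gives \eqref{eq:step2} if $J$ is large enough.

\emph{Step 3: induction.} Since $\chi<1/2$, we can fix a large $K$ with $c_1\sqrt K\ge(8^JK)^\chi$.

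By \eqref{eq:scaling}, the weights above $2$ alone have time constant $2^{1-\theta}\sm<\sm$. By \eqref{eq:H1} and \eqref{eq:scaling}, with probability tending to $1$ as $t\to\infty$, every optimal path for $T(t)$ uses a weight in $(1,2]$. On this event $\sD(t)\ne0$ almost surely, because these weights have a continuous law and are independent of $\cP'$. Fix $t_1$ so large that \eqref{eq:step1}, \eqref{eq:step2} and $\bbP(\sD(t)=0)\le1/4$ hold for all $t\ge t_1$. By dominated convergence, there is then $\rho>0$ such that
\begin{equation}\label{eq:claim}
Q(t,\rho t^\chi)\ge\tfrac12
\end{equation}
for all $t\in[t_1,8^JKt_1]$.

Let $t>8^JKt_1$, and suppose that \eqref{eq:claim} holds on $[t_1,t/K]$. Put $r=\rho(8^{-J}t/K)^\chi$. Then $Q(8^{-j}t/K,r)\ge1/2$ for $1\le j\le J$. By \eqref{eq:step1} and then \eqref{eq:step2}, we get $Q(t,c_1\sqrt K\,r)\ge1/2$. Since $c_1\sqrt K\,r\ge\rho t^\chi$, this is \eqref{eq:claim} at time $t$. So \eqref{eq:claim} holds for all $t\ge t_1$, which contradicts \eqref{eq:H2}. \qed

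\section{Proof of Theorem \ref{thm:flory}}\label{sec:proof4}

By \eqref{eq:scaling} we may take the duration to be $1$ and replace $\nu$ by $\nu^{[t]}$. There is a constant $A$, independent of $t\ge1$, such that this measure is admissible and gives $(w,\infty)$ mass at least $w^{-\ga}/A$ for $w\ge A$. Write $T$, $\gamma$ and $\sm$ for the rescaled value, optimal path and time constant. By \eqref{eq:m1} we have $|\sm-\sm_1|\le C$. By monotonicity in $r$, it is enough to consider large $r$.

\subsection{Fluctuations of the value}
For large $r$ we have $\Lambda(r)\ge b\sqrt r\,\nu^{[t]}((2r,\infty))\ge cr^{1/2-\ga}$. Proposition~\ref{prop:tail} therefore gives
\begin{equation}\label{eq:Ttail}
\bbP(|T-\sm|>r)\asymp r^{1/2-\ga},\qquad r\ge1 .
\end{equation}

\subsection{Transversal fluctuations}
For the upper bound we use a time-dependent shear, as in \cite{DEHP}. Let $[s,s+\ell]\subset[0,1]$ and $r>0$, and define $\varphi$ by $\varphi(0)=0$ and $\varphi'=\pm(r/\ell)\ind_{[s,s+\ell]}$. The variable
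\[
T^\varphi=\sup_{\tilde\gamma(0)=0}\big\{\pi(\tilde\gamma)-\ent(\tilde\gamma-\varphi)\big\}
\]
has the same law as $T$. Taking $\tilde\gamma=\gamma$ gives $T^\varphi\ge T+\int\varphi'\gamma'-r^2/2\ell$. So if $|\gamma(s+\ell)-\gamma(s)|\ge r$, then $T^\varphi-T\ge r^2/2\ell$ for one of the two signs. By \eqref{eq:Ttail},
\[
\bbP\big(|\gamma(s+\ell)-\gamma(s)|\ge r\big)\le C(\ell/r^2)^{\ga-1/2}.
\]
Apply this to the dyadic intervals of length $2^{-n}$, with the threshold $r/(2(n+1)^2)$. Since $\ga-1/2>1$, we obtain
\[
\bbP(\max|\gamma|>r)\le C\sum_{n\ge0}2^n\Big(\frac{(n+1)^4}{2^nr^2}\Big)^{\ga-1/2}\le Cr^{1-2\ga}.
\]

For the lower bound, let $\mathcal R=(7r^2,\infty)\times[1/2,1)\times(r,2r]$. This region contains a point of $\cP$ with probability at least $cr^{1-2\ga}$. Condition on $\cP\cap\mathcal R$, and choose one of its points. The entropy needed to reach it is at most $4r^2$. Join it to both ends using the weights in $(0,1]$. For large $r$, Theorem~\ref{thm:ELPP}(i) shows that the resulting path has value at least $\sm_1+2r^2$ with probability at least $3/4$. By Proposition~\ref{prop:tail}, the optimal value for $\cP\setminus\mathcal R$ is at most $\sm_1+r^2$ with probability at least $3/4$. When both events occur, every optimal path uses a point of $\mathcal R$, so $\max|\gamma|>r$. Hence $\bbP(\max|\gamma|>r)\ge cr^{1-2\ga}$.

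Integrating the tail bounds gives $|\bbE T-\sm|\le C$ and the upper bounds on the moments. The lower bounds on the moments follow from the lower bounds on the tails. \qed

\begin{thebibliography}{99}

\bibitem{Al} K.~S. Alexander, Approximation of subadditive functions and convergence rates in limiting-shape results, \emph{Ann. Probab.} 25 (1997).

\bibitem{AL} A. Auffinger and O. Louidor, Directed polymers in a random environment with heavy tails, \emph{Comm. Pure Appl. Math.} 64 (2011).

\bibitem{BCK} Y. Bakhtin, E. Cator and K. Khanin, Space-time stationary solutions for the Burgers equation, \emph{J. Amer. Math. Soc.} 27 (2014).

\bibitem{BSV} J. Baslingker, D. Spivak and B. Vir\'ag, The shape function of last passage percolation up to constants, arXiv:2611.24319.

\bibitem{BK} J. van den Berg and H. Kesten, Inequalities for the time constant in first-passage percolation, \emph{Ann. Appl. Probab.} 3 (1993).

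\bibitem{BT} Q. Berger and N. Torri, Entropy-controlled last-passage percolation, \emph{Ann. Appl. Probab.} 29 (2019); arXiv:1805.11989.

\bibitem{BT2} Q. Berger and N. Torri, Directed polymers in heavy-tail random environment, \emph{Ann. Probab.} 47 (2019), 4024--4076.

\bibitem{BT3} Q. Berger and N. Torri, Beyond Hammersley's last-passage percolation: a discussion on possible local and global constraints, arXiv:1802.04046.

\bibitem{BBP} G. Biroli, J.-P. Bouchaud and M. Potters, Extreme value problems in random matrix theory and other disordered systems, \emph{J. Stat. Mech.} (2007).

\bibitem{DMN} G. Da Prato, P. Malliavin and D. Nualart, Compact families of Wiener functionals, \emph{C. R. Acad. Sci. Paris S\'er. I} 315 (1992).

\bibitem{DEHP} B. Dembin, D. Elboim, D. Hadas and R. Peled, Minimal surfaces in random environment, arXiv:2401.06768.

\bibitem{DEP} B. Dembin, D. Elboim and R. Peled, Minimal surfaces in strongly correlated random environments, arXiv:2504.10379.

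\bibitem{DZ} P.~S. Dey and N. Zygouras, High temperature limits for $(1+1)$-dimensional directed polymer with heavy-tailed disorder, \emph{Ann. Probab.} 44 (2016), 4006--4048.

\bibitem{GGN} S. Ganguly, V. Ginsburg and K. Nam, Last passage percolation in hierarchical environments, arXiv:2411.08018.

\bibitem{GLBR} T. Gueudr\'e, P. Le Doussal, J.-P. Bouchaud and A. Rosso, Revisiting directed polymers with heavy-tailed disorder, arXiv:1411.1242.

\bibitem{HM} B. Hambly and J.~B. Martin, Heavy tails in last-passage percolation, \emph{Probab. Theory Related Fields} 137 (2007).

\bibitem{Ha72} J.~M. Hammersley, A few seedlings of research, \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol.~I (1972).

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{OP} F. Otto and M. Palmieri, Quantitative homogenization of the maximal action of curves in a Brownian potential, arXiv:2604.27519.

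\bibitem{Pe} V.~V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.

\bibitem{Wu} L. Wu, A new modified logarithmic Sobolev inequality for Poisson point processes and several applications, \emph{Probab. Theory Related Fields} 118 (2000).

\bibitem{Zh} Y.-C. Zhang, Growth anomaly and its implications, \emph{Physica A} 170 (1990).

\end{thebibliography}

\end{document}
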